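# Overdamping of the Nambu–Goldstone mode of superfluid Bose gases near the three-dimensional Mott transition

Claude

*Autonomous unpublished manuscript*

## Abstract

We examine whether the Nambu–Goldstone (NG) mode of a three-dimensional lattice superfluid can be overdamped by its coupling to the Higgs mode. An earlier 1-loop damping rate suggested this, but only where perturbation theory for the rate fails. We approach the tip of a Mott lobe at fixed $T/T_c$, so that the renormalized coupling tends to zero, and obtain the limiting NG Green's function in closed form. The damping need not be small in this limit. We show that the dynamic structure factor has a central peak in a single interval of momenta if $T^*<T<T_c$, and at no momentum if $T<T^*$. The ratio $T^*/T_c\simeq0.94$ is universal. Closer to $T_c$, both NG poles become purely imaginary and the phase relaxes without oscillating, while the Higgs mode remains sharp. We also find that a small chemical potential $\mu$, which breaks particle-hole symmetry, restores an undamped pole for all momenta $k\le|\mu|$. The results at $\mu=0$ extend to O($N$) symmetry.

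## 1. Introduction

Close to the tip of a Mott lobe, a Bose gas in an optical lattice is described by a relativistic theory of its order parameter [1]. The superfluid has a gapless phase oscillation, the Nambu–Goldstone (NG) mode, and a gapped amplitude oscillation, the Higgs mode. A cubic vertex couples one Higgs quantum to two NG quanta. It lets the Higgs mode decay [2], and its consequences for three-dimensional gases were analyzed in Refs. [3,4].

At finite temperature the same vertex damps the NG mode, which can combine with a thermal NG quantum into a Higgs quantum. Nagao and Danshita [3] computed this Landau damping from the 1-loop self-energy at the unperturbed frequency. They found rates exceeding the frequency. They left open whether this overdamping is an artifact of the approximation, and they also asked about the effect of breaking particle-hole symmetry.

The same process has been studied in the linear sigma model [5–9]. The closest work is that of Jakovác, Patkós, Petreczky and Szép [6]. They reduced the off-shell 1-loop self-energy to one-dimensional integrals and identified the momentum scale $\Delta^2/4T$, where $\Delta$ is the Higgs gap. They solved the pole equation perturbatively, assuming weak damping. Jakovác [7] included the widths of the intermediate particles. Son and Stephanov [8] obtained the long-wavelength velocity at weak coupling, to all orders in the ratio of the temperature to the order parameter. Matsuo and Matsui [9] described the NG mode through off-diagonal Wigner functions in a mean-field kinetic theory.

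Other approaches address the transition itself. Euclidean lattice data were interpreted as showing weak Goldstone damping below $T_c$ and strong damping above it [10]. In nearly critical holographic superfluids, the sound poles collide and become diffusive [11]. That is a hydrodynamic effect at strong coupling. To our knowledge, overdamping by the collisionless process of Ref. [3] has been neither established nor excluded in a controlled approximation.

In this paper, we settle the question in the scaling limit of the Mott transition. We use the expansion of Ref. [8] at the momentum scale of Ref. [6]. There the self-energy is as large as the inverse free propagator, while higher loops remain small. This gives the whole line shape, from which we determine where overdamping occurs and how a chemical potential removes it. The Green's function is derived by the usual power counting of thermal field theory. Its properties are then established analytically.

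Section 2 introduces the model and the limit, and Sec. 3 derives the Green's function. Sections 4 and 5 treat its line shape and its poles. Section 6 deals with particle-hole asymmetry, and Sec. 7 gives a summary. We use units in which $\hbar$, $k_{\rm B}$ and the zero-temperature NG velocity equal one.

## 2. Model

The low-energy theory of the three-dimensional Bose–Hubbard model near a lobe tip is the $N=2$ case of [1]

$$
\mathcal L=\frac12(\partial_t\boldsymbol\phi)^2-\frac12(\nabla\boldsymbol\phi)^2-\frac{\lambda}{4}\left(\boldsymbol\phi^2-v_0^2\right)^2 ,
\tag{1}
$$

where $\boldsymbol\phi$ has $N$ real components. The case $N=3$ describes a quantum antiferromagnet. For $N=2$ we allow a chemical potential $\mu$, measured from the particle-hole symmetric line. It enters through $\partial_t\to\partial_t-i\mu\tau_2$, where $\tau_{1,2,3}$ are Pauli matrices acting on $(\phi_1,\phi_2)$.

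The system is at its upper critical dimension. With $\Lambda$ a lattice energy scale, the coupling at the scale $T\ll\Lambda$ behaves as

$$
\lambda\simeq\frac{8\pi^2}{(N+8)\ln(\Lambda/T)} .
\tag{2}
$$

Approaching the tip at fixed $T/T_c$ therefore sends $\lambda$ to zero. Lattice corrections to Eq. (1) are powers of $T/\Lambda$ and vanish faster than any power of $\lambda$.

To leading order, the order parameter $v$, the Higgs gap $\Delta$ and the transition temperature are [12]

$$
v^2=v_0^2\left(1-\frac{T^2}{T_c^2}\right),\qquad \Delta^2=2\lambda v^2,\qquad T_c^2=\frac{12v_0^2}{N+2}.
\tag{3}
$$

We define

$$
g=\frac{T^2}{v^2}=\frac{12}{N+2}\,\frac{T^2}{T_c^2-T^2},\qquad
\omega_0=\frac{\Delta^2}{4\pi T},\qquad
\gamma=g\omega_0=\frac{\lambda T}{2\pi},
\tag{4}
$$

and measure the frequency, momentum and chemical potential by

$$
w=\omega/\omega_0,\qquad q=k/\omega_0,\qquad \nu=2|\mu|/\omega_0 .
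\tag{5}
$$

By the *scaling limit* we mean $\lambda\to0$ at fixed $g,w,q,\nu$. The parameter $g$ takes every positive value as $T$ ranges over the ordered phase. Any further limit in $g$ or $q$ is taken after the scaling limit.

In this notation, the on-shell 1-loop rate of Refs. [3,6] reads

$$
\Gamma_{\rm os}=\frac{\Delta^4}{32\pi v^2k^2}\int_{\Delta^2/4k}^{\Delta^2/4k+k}dp\,n(p),\qquad n(p)=\frac1{e^{p/T}-1}.
\tag{6}
$$

Because $n$ decreases,

$$
\frac{\Gamma_{\rm os}}{k}\le\frac{g}{2\pi}\max_{x>0}\frac{x^2}{e^x-1}<0.104\,g .
\tag{7}
$$

Reference [3] uses the zero-temperature order parameter. For $v=v_0$ and $N=2$, the right-hand side is $0.312\,(T/T_c)^2$. In the continuum regime, that calculation can therefore give overdamping only above the $T_c$ of Eq. (3).

With the thermal value of $v$, the ratio $\Gamma_{\rm os}/k$ does become large below $T_c$. However, Eq. (6) is only the first term of an expansion in $g$, so it cannot be used there. We need the Green's function to all orders in $g$.

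## 3. Methods

### 3.1 Thermal quasiparticles in a slowly rotating condensate

The scaling limit separates three scales,

$$
\omega,\ k,\ \mu\sim\lambda T\quad\ll\quad\Delta\sim\sqrt\lambda\,T\quad\ll\quad T .
\tag{8}
$$

We call them ultrasoft, soft and hard. We first calculate the response of the hard quasiparticles without collisions. Section 3.3 shows that all other contributions are of higher order.

Let the condensate point along $\mathbf e=(\cos\theta,\sin\theta)$ in the $(\phi_1,\phi_2)$ plane, with $\theta$ ultrasoft. Fluctuations in this plane have the squared-mass matrix $\Delta^2\mathbf e\mathbf e^{\rm T}$. The other $N-2$ components do not couple to $\theta$ at quadratic order. Expanding the energy $(p^2+\Delta^2\mathbf e\mathbf e^{\rm T})^{1/2}$ for hard $p$ gives the one-particle Hamiltonian

$$
\mathcal H=p+\frac{\delta_p}{2}\left(1+\tau_3\cos2\theta+\tau_1\sin2\theta\right)-\mu\tau_2,\qquad \delta_p=\frac{\Delta^2}{2p}.
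\tag{9}
$$

Corrections carry further powers of $\Delta^2/p^2$ or of an ultrasoft scale divided by $p$.

Equation (9) is a two-level problem of the kind familiar from flavor oscillations [13]. At $\theta=0$, its levels $E_\pm(\mathbf p)$ are separated by

$$
\epsilon_p=\sqrt{\delta_p^2+4\mu^2}.
\tag{10}
$$

This splitting is comparable to the frequency of the NG mode.

The quasiparticles exert the torque $-\langle\partial\mathcal H/\partial\theta\rangle$ on the condensate. With a source $j$ coupled to $\phi_2\simeq v\theta$, the linearized equation of motion is

$$
v^2(k^2-\omega^2)\theta+\int\!\frac{d^3p}{(2\pi)^3}\,\delta_p\left[\langle\tau_1\rangle_{\mathbf p}-2\theta\langle\tau_3\rangle_{\mathbf p}\right]=vj .
\tag{11}
$$

The second term in brackets needs only the equilibrium value $\langle\tau_3\rangle_{\mathbf p}=\delta_p\,n'(p)$.

The first term is the response to the perturbation $\delta_p\theta\tau_1$. Since $\tau_1$ anticommutes with $\tau_2$ and $\tau_3$, it connects the two levels with a matrix element of unit modulus and has no diagonal part. Writing $\Omega=\omega-\hat{\mathbf p}\cdot\mathbf k$, we have

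$$
\begin{aligned}
\langle\tau_1\rangle_{\mathbf p}
&=\delta_p\theta\sum_\pm\frac{n(E_\mp(\mathbf p))-n(E_\pm(\mathbf p+\mathbf k))}{\omega+E_\mp(\mathbf p)-E_\pm(\mathbf p+\mathbf k)}\\
&\simeq-\delta_p\theta\,n'\sum_\pm\frac{\hat{\mathbf p}\cdot\mathbf k\pm\epsilon_p}{\Omega\mp\epsilon_p}
=2\delta_p\theta\,n'\left[1+\frac{\omega\Omega}{\epsilon_p^2-\Omega^2}\right].
\end{aligned}
\tag{12}
$$

The static part cancels against $\langle\tau_3\rangle_{\mathbf p}$ in Eq. (11), as the Goldstone theorem requires. The retarded Green's function $G=v\theta/j$ is thus given by

$$
G^{-1}=k^2-\omega^2-\frac{2\omega}{v^2}\int\!\frac{d^3p}{(2\pi)^3}\,(-n')\,\frac{\delta_p^2\,\Omega}{\epsilon_p^2-\Omega^2},\qquad {\rm Im}\,\omega>0 .
\tag{13}
$$

### 3.2 Closed form of the Green's function

Angular integration turns the last term of Eq. (13) into

$$
-\frac{\omega\Delta^4}{16\pi^2v^2k}\int_0^\infty dp\,(-n')\,
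\ln\frac{\delta_p^2+4\mu^2-(\omega-k)^2}{\delta_p^2+4\mu^2-(\omega+k)^2}.
\tag{14}
$$

We put $p=2\pi Ts$, so that $\delta_p=\omega_0/s$. The argument of the logarithm becomes $(1+s^2/z_-^2)/(1+s^2/z_+^2)$, where

$$
z_\pm=\left[\nu^2-(w\pm q)^2\right]^{-1/2},\qquad {\rm Re}\,z_\pm>0 .
\tag{15}
$$

An integration by parts leads to Binet's formula for the digamma function $\psi$,

$$
h(z)\equiv\int_0^\infty\frac{2s\,ds}{(s^2+z^2)(e^{2\pi s}-1)}=\ln z+\frac1{2z}-\psi(1+z).
\tag{16}
$$

We obtain

$$
\boxed{\;G^{-1}=k^2-\omega^2-i\gamma\omega M(w),\qquad M(w)=-\frac{i}{q}\left[h(z_-)-h(z_+)\right].\;}
\tag{17}
$$

We denote the dimensionless inverse propagator by

$$
D(w)=G^{-1}/\omega_0^2=q^2-w^2-igwM(w).
$$

It does not contain $\lambda$, and it depends on $N$ only through $g$.

By Eq. (13), $M$ is a superposition of the functions $i/(\Omega\pm\epsilon_p)$ with positive weights. Hence ${\rm Re}\,M>0$ in the upper half-plane. The function

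$$
Z(w)\equiv\frac{D(w)}{-iw}=gM(w)-iw+\frac{iq^2}{w}
\tag{18}
$$

also has a positive real part there, so $G$ has no unstable poles.

### 3.3 Higher-order corrections

To count the omitted terms, we write $\boldsymbol\phi=\mathcal R(\theta)(v+\chi_1,\chi_2,\dots)$. The rotation $\mathcal R$ carries the ultrasoft transverse fluctuations, and $\chi$ contains the rest. The potential is then independent of $\theta$. The phase couples only through $\partial\theta$, and at linear order it couples to the current $\chi_1\partial\chi_2-\chi_2\partial\chi_1$. To all orders, therefore,

$$
v^2G^{-1}=v^2(k^2-\omega^2)-K_\alpha K_\beta\Pi^{\alpha\beta}(K),\qquad K=(\omega,\mathbf k).
\tag{19}
$$

A contribution survives the scaling limit only if it gives $\Pi\sim T^2$. The term in Eq. (13) does so. We consider the three momentum ranges in turn.

*Ultrasoft loops.* The amplitude is gapped, and the phase has only derivative interactions. Each loop costs at most $TK/v^2\sim\lambda$. In particular, the infrared enhancement of the Cartesian longitudinal propagator does not appear in these variables.

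*Soft loops.* Here $n\simeq T/p$, and the $L$-loop term has the size

$$
\Pi\sim T\Delta\,(\lambda T/\Delta)^{L-1}\sim\lambda^{L/2}T^2 .
\tag{20}
$$

This estimate could fail if $K$ were carried by two propagators with nearly coincident poles. At $\mu=0$, the current is odd under reversal of all transverse components. Such a pair must then consist of a Higgs line and an NG line, whose energies differ by $O(\Delta)\gg K$. There is no enhancement.

At $\mu\ne0$, pairs within one branch couple to the current with the small amplitude $\mu/\Delta$. Their ladder sums produce functions of $\omega/k$ and of the ratio of the soft collision rate $\lambda T$ to $K$. Both ratios are of order one, so they add no inverse power of $\lambda$.

*Hard loops.* An additional loop costs a power of $\lambda$ unless it brings a small denominator $\Delta^2\pm2P\cdot K\sim\lambda T^2$, where $P$ is a hard on-shell momentum. The diagrams that do so are self-energy insertions and ladders. Their sum is a kinetic equation [14], here for the two-level density matrix. In the rotating frame, the streaming and precession terms of this equation have the rate $\lambda T$, and the phase perturbs $\mathcal H$ by $O(\partial\theta)$. The terms not contained in Eq. (9) are the following.

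1. The equilibrium mean field adds $\lambda(\delta_{ab}\langle\chi^2\rangle+2\langle\chi_a\chi_b\rangle)$ to the squared masses. Its $O(\lambda T^2)$ part is already included in Eq. (3). The remainder is $O(\lambda T\Delta)$, which changes $\delta_p$ by a relative amount $O(\sqrt\lambda)$.

2. The induced density matrix is $O(\partial\theta/T)$, so the induced $\langle\chi_a\chi_b\rangle$ is $O(T\partial\theta)$. It feeds back into $\mathcal H$, directly or through the condensate amplitude, at order $\lambda\,\partial\theta$.

3. For $\mu\ne0$, the phase drives the amplitude and changes $\Delta^2$ by $O(\mu\,\partial_t\theta)$. This also perturbs $\mathcal H$ at order $\lambda\,\partial\theta$.

4. Quartic collisions occur at the rate $\lambda^2T$, and cubic ones at the rate $(\lambda v)^2/T\sim\lambda^2T$, up to logarithms. Both are slower than streaming and precession by a factor $\lambda$.

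Momenta $\Delta\ll p\ll T$ contribute $O(Tp)$ to $\Pi$, which interpolates between the soft and hard estimates.

Equation (17) is therefore the complete leading term in the scaling limit, with corrections of relative order $\sqrt\lambda$. Near $T_c$, the expansion parameter is $\lambda T/\Delta=\sqrt{\lambda g/2}$. Every fixed $g$, however large, lies outside the classical critical region once $\lambda$ is small enough. At no point have we assumed that the damping rate is smaller than the frequency.

## 4. Line shape of the NG mode

In this section and the next we set $\mu=0$, so that $z_\pm=i/(w\pm q)$. For real $x>0$, the reflection formula for $\psi$ gives $h(\pm i/x)=R(x)\mp i\pi b(x)$, where

$$
R(x)=-\ln x-{\rm Re}\,\psi(1+i/x),\qquad b(x)=\frac1{e^{2\pi/x}-1}.
\tag{21}
$$

For real $|w|<q$ it follows that

$$
M(w)=\frac{\pi}{q}\left[b(q+w)+b(q-w)\right]+\frac iq\left[R(q+w)-R(q-w)\right].
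\tag{22}
$$

The dissipative part agrees with the ultrasoft limit of the off-shell result of Ref. [6]. To first order in $g$, the pole has the damping rate $\gamma\,{\rm Re}\,M(q)/2$, which reproduces Eq. (6) for ultrasoft $k$.

Since $\omega\ll T$, the transverse dynamic structure factor of the order parameter is $(2T/\omega)\,{\rm Im}\,G$. We use the normalized line shape

$$
P(w)=\frac{q^2}{\pi}\,\frac{g\,{\rm Re}\,M(w)}{|D(w)|^2},\qquad \int_{-\infty}^\infty P(w)\,dw=1 .
\tag{23}
$$

The normalization is the Kramers–Kronig relation for $1/D(0)=1/q^2$. There are no additional delta peaks, because ${\rm Re}\,M>0$ on the whole real axis at $\mu=0$.

We call the mode *overdamped* if $P''(0)<0$, that is, if the line has a central peak. For an ordinary damped oscillator, this is exactly the condition that the damping rate exceed the oscillation frequency. It thus extends the criterion of Ref. [3] to an arbitrary line shape. Stronger forms of overdamping are obtained in Sec. 5.

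### 4.1 Condition for a central peak

Let

$$
a=\frac{2\pi}{q}=\frac{\Delta^2}{2kT},\qquad y=\frac1q,\qquad F=\frac{e^a-1}{a}.
$$

The series for $\psi$ gives

$$
\kappa\equiv-qR'(q)=1-y^2S(y),\qquad S(y)=\sum_{n=1}^\infty\frac{2n}{(n^2+y^2)^2}.
\tag{24}
$$

Expanding Eq. (22) about $w=0$, we find

$$
\begin{aligned}
{\rm Re}\,M&=\frac1F\left[1+\frac{e^a(e^a+1-2F)}{2F^2}\,\frac{w^2}{q^2}\right]+O(w^4),\\
{\rm Re}\,D&=q^2-\left(1+\frac{2g\kappa}{q^2}\right)w^2+O(w^4).
\end{aligned}
\tag{25}
$$

Together with ${\rm Im}\,D=-gw\,{\rm Re}\,M$, these yield

$$
\frac{P(w)}{P(0)}=1+\frac{gA+B-g^2}{F^2q^4}\,w^2+O(w^4),
\tag{26}
$$

where

$$
A(a)=4\kappa F^2,\qquad B(a)=\frac{4\pi^2}{a^2}\left[2F^2+\frac{e^a}{2}\left(e^a+1-2F\right)\right].
\tag{27}
$$

The mode is therefore overdamped if and only if

$$
Q_g(a)\equiv gA(a)+B(a)<g^2 .
\tag{28}
$$

### 4.2 The overdamped momenta form one interval

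We show that $A$ and $B$ are positive, convex for $0<a\le2$, and increasing for $a\ge2$.

The bracket in $B$ has nonnegative Taylor coefficients, because

$$
e^a+1-2F=\sum_{j\ge2}\frac{(j-1)a^j}{(j+1)!}.
$$

Thus $B$ is a positive combination of integer powers of $a$, and it is convex for all $a>0$. Since $B(1)\simeq248$ is smaller than $B(2)\simeq274$, it increases for $a\ge2$.

The sum $S$ is Mathieu's series. It satisfies $S(y)<1/(y^2+1/6)$ for all $y>0$ [15], so

$$
\kappa>\frac1{1+6y^2}>0 .
\tag{29}
$$

Also, $F=\int_0^1e^{as}ds$ is logarithmically convex. Hence $\ell=F'/F$ increases from $\ell(0)=1/2$, and $(F^2)''\ge4\ell^2F^2$. Primes here denote derivatives with respect to $a$.

The function $y^2/(n^2+y^2)^2$ and its first two $y$-derivatives are at most $y^2/n^4$, $2y/n^4$ and $2/n^4$, respectively. With $\zeta(3)/2\pi^2<0.061$, this gives

$$
\kappa\ge1-0.061a^2,\qquad \kappa'\ge-0.122a,\qquad \kappa''\ge-0.122 .
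$$

For $a\le2$ we have $\kappa'+\ell\kappa\ge0.134$, and consequently

$$
\frac{A''}{4F^2}\ge\kappa''+4\ell(\kappa'+\ell\kappa)\ge-0.122+0.268>0 .
\tag{30}
$$

For $a\ge2$ we need a better bound on the slope of $\kappa$. With $X=n^2+y^2$ and $\alpha=y^2+2/3$,

$$
\frac1{(n^2-n+\alpha)^2}-\frac1{(n^2+n+\alpha)^2}
=\frac{4n(X+2/3)}{(X^2+X/3+4/9+y^2)^2}\le\frac{4n}{X^3}.
$$

The left-hand side telescopes, so $\sum_n4n/X^3\ge1/\alpha^2$. Using Eq. (29), we obtain

$$
-\frac{d\kappa}{dy}=2yS-2y^3\sum_n\frac{4n}{X^3}
\le\frac{2y\,(7y^2/6+4/9)}{(y^2+1/6)\,\alpha^2}
<\frac{14y}{y^2+2/3}\,\kappa .
\tag{31}
$$

It follows that

$$
\frac{d\ln A}{dy}>4\pi\ell-\frac{14y}{y^2+2/3}.
$$

For $2\le a\le3$, the first term exceeds $8.2$ and the subtracted term is below $7.5$. For $a\ge3$, the corresponding numbers are $9.0$ and $8.6$. Hence $A$ increases for $a\ge2$.

The function $Q_g$ is thus convex on $(0,2]$ and increasing on $[2,\infty)$, and it diverges at both ends. The solutions of Eq. (28), if there are any, form a single interval

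$$
0<k_-<k<k_+<\infty .
\tag{32}
$$

Writing Eq. (28) as $g>A+B/g$ shows that this interval grows with $g$. It is nonempty exactly when

$$
g>g^*\equiv\min_{a>0}\ \frac12\left[A+\sqrt{A^2+4B}\right].
\tag{33}
$$

### 4.3 Threshold temperature

Three values suffice to locate $g^*$. From the alternating series $\kappa=1-2\zeta(3)y^2+4\zeta(5)y^4-6\zeta(7)y^6+\cdots$ we obtain:

| $a$ | $\kappa$ | $A$ | $B$ | $Q_{22}$ |
|---|---|---|---|---|
| 0.85 | 0.9574 | 9.512 | 283.44 | 492.7 |
| 0.90 | 0.9524 | 10.020 | 269.33 | 489.8 |
| 0.95 | 0.9471 | 10.555 | 257.74 | 490.0 |

The middle value of $Q_{22}$ is the smallest, so its global minimum lies in $[0.85,0.95]$. By convexity, extending the two chords bounds this minimum from below by $486$, which exceeds $22^2$. On the other hand, $Q_{22.2}(0.90)<492<22.2^2$. Hence

$$
22.0<g^*<22.2,\qquad
\frac{T^*}{T_c}=\left[1+\frac{12}{(N+2)g^*}\right]^{-1/2}.
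\tag{34}
$$

For the Bose gas this gives

$$
\boxed{\,0.938<T^*/T_c<0.939\,}.
\tag{35}
$$

For $N=3$ and $N=4$, the ratio is $0.95$ and $0.96$ to two digits.

The edges of the interval are simple for $g\to\infty$. As $a\to0$, we have $A\to4$ and $B\simeq2q^2$. As $a\to\infty$, both $\ln A$ and $\ln B$ behave as $2a$, by Eq. (29) and $\kappa<1$. Equation (28) then gives

$$
k_+\simeq\frac{\gamma}{\sqrt2},\qquad k_-\simeq\frac{\Delta^2}{T\ln g}.
\tag{36}
$$

The ratio $k_+/k_-$ grows as $g\ln g$. Since $B>2q^2$, the bound $k_+<\gamma/\sqrt2$ holds at every temperature.

## 5. Damping rate of the NG mode

### 5.1 Long and short wavelengths

For $q\to0$ at fixed $g$, we use $R(x)=-x^2/12+O(x^4)$ in Eq. (22). The real part of $D$ vanishes at $w=cq+O(q^3)$, where

$$
c^2=\frac1{1+g/3}.
$$

This is the velocity obtained in Ref. [8]. For $N=2$ it equals $c^2=1-T^2/T_c^2$. The imaginary part is exponentially small, so the half-width of the peak is $\gamma c^2\,{\rm Re}\,M/2$, or

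$$
\Gamma\simeq\frac{c^2\Delta^4}{32\pi v^2k}\exp\left[-\frac{\Delta^2}{2(1+c)kT}\right].
\tag{37}
$$

The on-shell formula (6) corresponds to setting $c=1$. At any nonzero $T/T_c$, it therefore overestimates the Landau damping by a factor that is exponentially large in $1/k$. At nonzero $\lambda$, collisional damping [7] takes over at sufficiently small $k$. We do not calculate it here.

For larger momenta, it is useful to separate the term $1/2z$ in Eq. (16):

$$
M=1-\frac iq\left[L(z_-)-L(z_+)\right],\qquad L(z)=\ln z-\psi(1+z).
\tag{38}
$$

For $q\to\infty$ and real $w=O(q)$, this gives $M=1+O(q^{-1}\ln q)$. The phase then obeys the telegraph equation

$$
\left(\partial_t^2+\gamma\,\partial_t-\nabla^2\right)\theta=0 .
\tag{39}
$$

For $k\gg\gamma$, the damping rate is $\gamma/2=\lambda T/4\pi$, the classical value of Ref. [6]. The mode thus propagates both far below and far above the interval (32).

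### 5.2 Purely imaginary poles

We continue Eq. (38) through the segment $-q<w<q$ into the lower half-plane. It is analytic in the strip $|{\rm Re}\,w|<q$, where ${\rm Im}\,z_-<0<{\rm Im}\,z_+$. A memory function can produce relaxational poles in addition to a propagating pair. To identify the NG poles, we first show that **for $q\ge6$ and $g\ge12$, $G$ has exactly two poles in the strip.**

We apply the argument principle to the function $Z$ of Eq. (18). The contour is the rectangle with vertical sides ${\rm Re}\,w=\pm(q-\eta)$, top ${\rm Im}\,w=1$ and bottom ${\rm Im}\,w=-Y$. We take $Y$ large and then $\eta>0$ small. Because $Z(-\bar w)=\overline{Z(w)}$, the left side follows from the right side. On the part of the contour above the real axis, ${\rm Re}\,Z>0$ by Sec. 3.2.

The imaginary part of $\psi(1+z)$ has the sign of ${\rm Im}\,z$. Throughout the strip, Eq. (38) therefore implies

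$$
{\rm Re}\,M>1-\frac{\arg z_+-\arg z_-}{q}.
\tag{40}
$$

Consider first $w=q-\eta-i\xi$ with $0\le\xi\le1.1$. Here $\arg z_->-\pi$ and $\arg z_+=\pi/2+\arctan[\xi/(2q-\eta)]$. Hence

$$
{\rm Re}\,Z\ge g\left[1-\frac{3\pi}{2q}-\frac{\xi}{2q^2}\right]-2\xi-O(\eta)\ge0.19-O(\eta)>0 .
\tag{41}
$$

Next let $1.1\le\xi\le Y$. At $\eta=0$ we have $z_-=-1/\xi$ and $z_+=i/(2q-i\xi)$, so that

$$
{\rm Re}\left[L(z_-)-L(z_+)\right]=\ln\frac{|2q-i\xi|}{\xi}+{\rm Re}\,\psi(1+z_+)-\psi(1-1/\xi)>0 .
\tag{42}
$$

The inequality holds because ${\rm Re}\,z_+>-1/\xi>-1$, because $\psi$ increases on the positive axis, and because ${\rm Re}\,\psi(s+it)\ge\psi(s)$ for $s>0$. Thus ${\rm Im}\,M<0$. The other two terms of $Z$ have the combined imaginary part $-q\xi^2/(q^2+\xi^2)$. Hence ${\rm Im}\,Z<0$ on this segment, and by continuity this persists for small $\eta$. On the mirror segment, ${\rm Im}\,Z>0$.

On the bottom side $M$ is bounded, so ${\rm Re}\,Z=-Y+O(1)<0$.

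As the contour is traversed counterclockwise, $Z$ lies successively in the right, upper, left and lower half-planes. Its winding number is one. Its only pole inside the contour is the simple pole at $w=0$, so it has exactly two zeros. By the reflection symmetry, they either form a pair $\pm w_r-iw_i$ or both lie on the imaginary axis.

On that axis,

$$
Z(-i\xi)=gM(-i\xi)-\xi-q^2/\xi
$$

is real and tends to $-\infty$ as $\xi\to0$ and as $\xi\to\infty$. Equation (40) gives $Z(-iq)>g(1-3\pi/2q)-2q$. Both poles are therefore purely imaginary whenever $g\ge12\pi$, $q\ge6$ and

$$
\left|q-\frac g4\right|\le\frac g4\sqrt{1-\frac{12\pi}{g}} .
\tag{43}
$$

For the Bose gas, such momenta exist at all $0.963\,T_c\le T<T_c$.

Conversely, the series for ${\rm Im}\,\psi$ gives

$$
M(-i\xi)=1-\frac{\pi+2\arctan(\xi/q)}{q}+\sum_{n=1}^\infty\frac{2}{n^2q^2+(n\xi-1)^2}.
\tag{44}
$$

The sum is at most $\pi^2/3q^2$, so $M(-i\xi)<1$ and $Z(-i\xi)<g-2q$. For $q\ge g/2$, the poles thus have nonzero real parts. They must collide on the imaginary axis between the upper end of the range (43) and $q=g/2$. For large $g$, the collision occurs at $k=\gamma/2-O(\omega_0)$.

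### 5.3 Relaxation in real time

It remains to show that the central peak carries the spectral weight. Let $g\to\infty$, with $q$ bounded below by a positive constant and $q/g\to0$. Put $w=sq^2F/g$ with $s$ fixed, so that $w/q\to0$.

The derivative of $h(i/x)$ is bounded for real $x$ away from zero. Hence $M(w)-M(0)=O(w/q)$, and

$$
\frac{D}{q^2}=1-\frac{w^2}{q^2}-isFM(w)\ \longrightarrow\ 1-is .
$$

The density $P\,dw/ds$ therefore converges pointwise to $1/[\pi(1+s^2)]$. Both densities are normalized, so Scheffé's lemma gives convergence in $L^1$. Their Fourier transforms then converge uniformly. The normalized transverse correlation function $C_k(t)=\int dw\,P(w)\cos(\omega_0wt)$ satisfies

$$
\sup_t\left|C_k(t)-e^{-\Gamma_k|t|}\right|\to0,\qquad
\Gamma_k=\frac{k^2F}{\gamma}=\frac{8\pi v^2k^3}{\Delta^4}\left(e^{\Delta^2/2kT}-1\right).
\tag{45}
$$

In this regime, the entire weight relaxes without oscillation. For $\Delta^2/T\ll k\ll\gamma$, the relaxation is diffusive, with the diffusion constant $1/\gamma=2\pi/\lambda T$.

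The Higgs mode behaves differently. Its known damping rate [3,6] is

$$
\Gamma_{\rm H}=(N-1)\frac{\lambda\Delta}{32\pi}\coth\frac{\Delta}{4T},
$$

so $\Gamma_{\rm H}/\Delta\simeq(N-1)\sqrt{\lambda g/2}/8\pi$ vanishes in the scaling limit. Between $T^*$ and $T_c$, a sharp Higgs mode coexists with an overdamped NG mode.

## 6. Effect of particle-hole asymmetry

We return to $N=2$ and allow $\mu\ne0$. By Eq. (10), every transition between the two hard levels now costs at least $2|\mu|$. Accordingly, $z_\pm$ are real and positive for $|w|+q<\nu$, and

$$
{\rm Im}\,G^{-1}=0\qquad\text{for}\qquad|\omega|+k<2|\mu| .
\tag{46}
$$

Suppose that $k\le|\mu|$, that is, $2q\le\nu$. Then $D$ is real and continuous on $0\le w\le q$. At one end, $D(0)=q^2>0$. At the other end,

$$
D(q)=-g\left[h\!\left(\frac1\nu\right)-h\!\left(\frac1{\sqrt{\nu^2-4q^2}}\right)\right]<0 ,
\tag{47}
$$

because $h$ decreases strictly on the positive axis, with $h(\infty)=0$. Hence $D$ has a zero in between.

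For every $T<T_c$ and every $0<k\le|\mu|$, the Green's function (17) thus has an undamped pole with $0<\omega<k$. Any width of this pole is of higher order in $\lambda$. Since $k_+<\gamma/\sqrt2$, a chemical potential

$$
|\mu|\ge\frac{\lambda T}{2\sqrt2\,\pi}
\tag{48}
$$

produces such a pole at all momenta that are overdamped at $\mu=0$. This scale is parametrically smaller than $\Delta$, and it changes the Higgs gap and $T_c$ only at relative order $\lambda$. The NG damping is therefore much more sensitive to particle-hole asymmetry than either of these quantities.

## 7. Summary

We have derived the NG Green's function near the three-dimensional Mott transition at momenta of order $\Delta^2/T$. The result, Eq. (17), holds at leading order in the renormalized coupling and to all orders in $T^2/v^2$. It answers the question raised in Ref. [3] in this limit. The on-shell rate with zero-temperature parameters gives no overdamping within the ordered phase, but the underlying Landau process does overdamp the mode. It does so in one interval of momenta, for $T^*<T<T_c$ with $T^*\simeq0.94\,T_c$. Closer to $T_c$, the poles are purely imaginary and the correlation function decays exponentially. A chemical potential of order $\lambda T$ restores an undamped pole.

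These results are asymptotic. The coupling decreases only logarithmically toward the lobe tip, and its lattice-scale value is large: matching the Higgs width of Ref. [3] to $\lambda\Delta/32\pi$ gives $\lambda=6\sqrt6$. The numerical thresholds may therefore receive substantial corrections in present experiments. A quantitative comparison will require the $O(\sqrt\lambda)$ terms, the crossover to the classical critical region, and the trapping potential.

## References

1. M. P. A. Fisher, P. B. Weichman, G. Grinstein and D. S. Fisher, Phys. Rev. B **40**, 546 (1989); S. Sachdev, *Quantum Phase Transitions*, 2nd ed. (Cambridge University Press, 2011).
2. E. Altman and A. Auerbach, Phys. Rev. Lett. **89**, 250404 (2002).
3. K. Nagao and I. Danshita, "Damping of the Higgs and Nambu-Goldstone modes of superfluid Bose gases at finite temperatures," arXiv:1603.02395.
4. K. Nagao, Y. Takahashi and I. Danshita, "Response of the Higgs amplitude mode of superfluid Bose gases in a three dimensional optical lattice," arXiv:1710.00547.
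5. R. D. Pisarski and M. Tytgat, "Propagation of cool pions," arXiv:hep-ph/9604404; D. H. Rischke, Phys. Rev. C **58**, 2331 (1998).
6. A. Jakovác, A. Patkós, P. Petreczky and Zs. Szép, "Effective theory for the soft fluctuation modes in the spontaneously broken phase of the N-component scalar field theory," arXiv:hep-ph/9905439. Their quartic coupling is $6\lambda$ in our notation.
7. A. Jakovác, "Dynamical resummation and damping in the O(N) model," arXiv:hep-ph/9911374.
8. D. T. Son and M. A. Stephanov, "Real-time pion propagation in finite-temperature QCD," arXiv:hep-ph/0204226, Sec. V.
9. M. Matsuo and T. Matsui, "Quantized meson fields in and out of equilibrium. II," arXiv:0812.1853.
10. P. Lowdon and O. Philipsen, "Goldstone bosons across thermal phase transitions," arXiv:2507.14348.
11. A. Donos and P. Kailidis, "Nearly critical holographic superfluids," arXiv:2210.06513.
12. L. Dolan and R. Jackiw, Phys. Rev. D **9**, 3320 (1974); S. Weinberg, Phys. Rev. D **9**, 3357 (1974).
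13. G. Sigl and G. Raffelt, Nucl. Phys. B **406**, 423 (1993).
14. S. Jeon, Phys. Rev. D **52**, 3591 (1995); S. Jeon and L. G. Yaffe, Phys. Rev. D **53**, 5799 (1996).
15. H. Alzer, J. L. Brenner and O. G. Ruehr, "On Mathieu's inequality," J. Math. Anal. Appl. **218**, 607 (1998).
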